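# Rigorous bounds on the stable band of finite-amplitude stripes in rectangular domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The band of stable stripe wavenumbers in a rectangle has been estimated from a one-mode approximation, tested against purely longitudinal and purely transverse perturbations. We derive two-sided stability bounds for the exact stripes of the Swift-Hohenberg (SH) model. They cover all perturbations and all system sizes, and they hold in an explicit parameter range that includes all stripes with $\varepsilon<1$ and $q^2\ge 1/2$. A single closed formula encloses the lower band edge for periodic, no-flux and Dirichlet ends. For periodic ends it proves the known zigzag formula with an error bound. For the other two it replaces that formula: the edge oscillates with the system width, and in wide systems it lies near $q=1-\pi/L_x$. Narrowing a rectangle can therefore destabilize stripes. In short systems the band is limited by oblique and cross rolls.

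> Stripes can be stable at many wavelengths, and confinement changes which of them survive. Small systems are expected to support a broader range, because the long waves responsible for the Eckhaus and zigzag instabilities do not fit into them. We examine this expectation in a standard model without truncating either the pattern or its perturbations. It is correct as a trend, but the band does not grow monotonically, and its edges are often set by other modes.

## I. Introduction

Convection rolls, chemical Turing patterns and vegetation bands are stable within a band of wavenumbers [1,2]. In extended isotropic systems near threshold, this band ends at the Eckhaus and zigzag instabilities [3]. In one dimension, a finite length delays the Eckhaus instability [4,5].

Ruppert and Zimmermann [6] extended this picture to rectangles. With a one-mode approximation of the SH stripes they obtained the zigzag boundary $q_{zz}^2=1-p_1^2/2$, where $p_1$ is the smallest nonzero transverse wavenumber. They concluded that this boundary is independent of the conditions at the ends, that the Eckhaus and zigzag modes still limit the band, and that the band widens as the system shrinks. Shapira, Uecker and Yochelis [7] had instead observed that the zigzag mode violates no-flux end conditions, and had found numerically a "mixed mode" in its place. They gave no formula for its onset, and Ref. [6] disputes their conclusion.

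The closest rigorous work is that of Mielke [8], which follows the one-dimensional analysis of Collet and Eckmann [9]. It characterizes stability in the plane, and the set of unstable wavevectors, for sufficiently small amplitude. Computer-assisted methods now prove the stability of individual SH patterns at given parameters and domains [10]. We know of no rigorous determination of the band over an explicit range of amplitudes and for all system sizes.

This leaves the question of where the band of the exact stripes ends in a given rectangle. We use the Bloch decomposition and the reduction to two critical modes, as in Refs. [8,9]. The new step is a non-perturbative estimate of all remaining harmonics that preserves translation invariance, so that it stays accurate for arbitrarily long waves. Section II introduces the stripes and Sec. III derives the general stability bounds. The band edges follow in Sec. IV, examples in Sec. V and conclusions in Sec. VI.

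## II. Model

### A. Swift-Hohenberg model

We scale the critical wavenumber to one, so that $\lambda_0=2\pi$ and

$$\partial_tu=\varepsilon u-(1+\nabla^2)^2u-u^3 .\tag{1}$$

For stripes of wavenumber $q>0$ we use

$$g(\kappa)=(\kappa^2-1)^2-\varepsilon,\qquad \delta=1-q^2,\qquad r=\varepsilon-\delta^2,\qquad \omega=9q^2-1,\qquad \gamma=g(3q).$$

Throughout we assume

$$0<15r\le\gamma,\qquad 4q^2-1>\sqrt\varepsilon .\tag{2}$$

This holds whenever $r>0$, $\varepsilon<1$ and $q^2\ge1/2$, since then $r/\gamma\le(2-q^2)/[9(9q^2-2)]\le1/15$. At $q=1$ it holds up to $\varepsilon=4$.

### B. Boundary conditions

The domain is $[0,L_x]\times[0,L_y]$. At the *ends* $x=0,L_x$ we allow

- periodic conditions (PBC), with $qL_x\in2\pi\mathbb N$;
- no-flux conditions $\partial_nu=\partial_n^3u=0$ (BCI), with $qL_x\in\pi\mathbb N$;
- Dirichlet conditions $u=\partial_n^2u=0$ (BCII), with $qL_x\in\pi\mathbb N$.

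BCI places extrema of the stripe at the ends and BCII places nodes there. We call both *pinned* ends. At the *sides* $y=0,L_y$ we allow PBC or BCI. These are the combinations treated analytically in Ref. [6].

### C. Stationary stripes

Let $\langle\cdot\rangle$ be the spatial average, $\|f\|^2=\langle|f|^2\rangle$ and $\hat g=(1+\partial_x^2)^2-\varepsilon$. A stripe is a nonzero stationary solution of the form

$$U=c+h,\qquad c=2A\cos qx,\qquad h=2\sum_{n=3,5,\dots}U_n\cos nqx,\qquad A\ge0 .$$

On such functions the energy $\langle U\hat gU/2+U^4/4\rangle$ is coercive and takes negative values. Its minimizer is therefore a stripe. The following estimates hold for every stripe, and uniqueness is shown in Sec. III A.

Multiply $\hat gU+U^3=0$ by $h$ and use $(U^3-c^3)h\ge0$. This gives

$$\sum_{n\ge3} g(nq)U_n^2\le-A^3U_3 .$$

Hence $-A^3/\gamma\le U_3\le0$, the sum is at most $A^6/\gamma$, and $A>0$. Because $g(\kappa)/\kappa^4$ increases for $\kappa>1$,

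$$\sum_{n\ge3}\frac{\gamma}{g(nq)}\le81\Big(\frac{\pi^4}{96}-1\Big)<1.19 .$$

With the Cauchy-Schwarz inequality we obtain

$$\|h\|\le\sqrt2A^3/\gamma,\qquad \|h\|_\infty\le2.2A^3/\gamma .\tag{3}$$

Multiplying by $U$ instead gives $\langle U^4\rangle+\langle h\hat gh\rangle=2rA^2$. From $\langle U^4\rangle\ge\langle U^2\rangle^2\ge4A^4$ we first get $A^2\le r/2\le\gamma/30$. By convexity, $\langle U^4\rangle\ge\langle c^4+4c^3h\rangle$, so

$$2rA^2\ge6A^4+8A^3U_3+2\gamma U_3^2\ge6A^4(1-A^2/\gamma).$$

Therefore

$$A^2\le\tfrac{10}{29}r,\qquad A^2/\gamma<0.023,\qquad\|h\|_\infty\le0.051A .\tag{4}$$

## III. Stability boundaries of stripes

Small perturbations obey $\partial_tv=-Hv$ with $H=(1+\nabla^2)^2-\varepsilon+3U^2$. We call a stripe stable if all eigenvalues of $H$ are positive, apart from the simple translation eigenvalue for periodic ends. We call it unstable if one eigenvalue is negative. In a rectangle these properties imply nonlinear stability (up to translation) and nonlinear instability, respectively [11].

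### A. Exact reduction to two modes

Since $U^2$ has period $\pi/q$, it suffices to consider

$$v=e^{i(kx+py)}\sum_{n\ \rm odd}v_ne^{inqx},\qquad0\le k\le q .$$

On these functions $H$ acts as

$$H(k,p)=\mathrm{diag}(g_n)+3U^2,\qquad g_n=[(nq+k)^2+p^2-1]^2-\varepsilon .$$

We abbreviate

$$s=k^2+p^2,\qquad m=s-\delta,\qquad b=2qk,\qquad a=m^2+b^2-\delta^2 .$$

Then $g_{\pm1}=-r+a\pm2mb$.

Split the harmonics into $n=\pm1$ and $|n|\ge3$, and let $P$ project onto the latter. The corresponding blocks of $H(k,p)$ are a $2\times2$ matrix $H_1$, an operator $G$, and a coupling $V=P\,3U^2(1-P)$ that does not depend on $k$ or $p$.

By (2), $g_n\ge g(2q)>0$ for $|n|\ge3$, so $G\ge\mathrm{diag}(g_n)>0$. Completing the square shows that $H(k,p)$ has the same numbers of negative and zero eigenvalues as

$$S(k,p)=H_1-V^*G^{-1}V .\tag{5}$$

The part $3c^2$ of the potential contributes an operator of norm $3A^2$ to $V$. From (3) and (4),

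$$\|V\|\le3A^2+\|6ch+3h^2\|_\infty\le3.62A^2\le1.25r,$$

$$\|PU^3\|\le\sqrt2A^3+3(2.051A)^2\|h\|\le1.3\sqrt2A^3\le0.45\,r\|c\| .$$

All corrections will be measured by

$$\nu=\frac{8r^2}{5\gamma},\qquad\text{which satisfies}\quad \frac{\|V\|^2}{\gamma}\le\nu<r .$$

At $k=p=0$ we write $G=G_0\ge\gamma$. Translation invariance gives $HU'=0$, so the real symmetric matrix $S(0,0)$ annihilates $(1,-1)$. Thus

$$S(0,0)=RJ,\qquad J=\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$

To find $R$ we use $HU=2U^3$ and $(1-P)U^3=rc$. Eliminating $h$ gives $Rc=rc-V^*G_0^{-1}PU^3$, and hence

$$|R-r|\le1.25\cdot0.45\,r^2/\gamma\le\nu/2 .\tag{6}$$

In particular $R>0$, which implies that the stripe is unique. Indeed, at fixed $A$ the energy is strictly convex in $h$. Minimizing over $h$ leaves a smooth function of $A$ whose positive critical points are the stripes. Its second derivative at each of them is $4R>0$, so there is only one.

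### B. Bounds for the higher harmonics

For general $k$ and $p$, Eq. (5) becomes

$$S=M(R)+N,\qquad M(\varrho)=\mathrm{diag}(a+2mb,\;a-2mb)+\varrho J,\qquad N=V^*(G_0^{-1}-G^{-1})V .$$

The difference $B=G-G_0$ is diagonal. For $v\in\mathbb C^2$ and $w=G_0^{-1}Vv$, the resolvent identity gives

$$v^*Nv=w^*Bw-(Bw)^*G^{-1}(Bw).$$

Put $t_n=g_n/g(nq)$ and $z_n=\sqrt{g(nq)}\,w_n$. Since $0\le G^{-1}\le\mathrm{diag}(1/g_n)$,

$$\sum_{|n|\ge3}(1-t_n^{-1})|z_n|^2\le v^*Nv\le\sum_{|n|\ge3}(t_n-1)|z_n|^2 .\tag{7}$$

Moreover $\sum|z_n|^2\le w^*G_0w\le\nu|v|^2$.

Decompose $v=[\rho(1,1)+\theta(1,-1)]/\sqrt2$ into amplitude and phase parts. Both $G_0$ and $V$ commute with the reflection $n\to-n$. Therefore $z_{\pm n}=\alpha_n\pm\beta_n$ for $n\ge3$, with

$$2\sum|\alpha_n|^2\le\nu|\rho|^2,\qquad2\sum|\beta_n|^2\le\nu|\theta|^2 .$$

For real weights $f_{\pm n}=\bar f_n\pm\tilde f_n$, the Cauchy-Schwarz inequality now gives

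$$\Big|\sum_{|n|\ge3} f_n|z_n|^2\Big|\le\nu\Big(|v|^2\sup_n|\bar f_n|+2|\rho\theta|\sup_n|\tilde f_n|\Big).\tag{8}$$

This pairing of $n$ with $-n$ removes the terms linear in $k$ from the phase-phase entry. It is what keeps the error small in long systems.

*Upper bound.* For $f_n=t_n-1$ and $\omega_n=n^2q^2-1$,

$$\bar f_n=\frac{2\omega_ns+s^2+n^2b^2}{\omega_n^2-\varepsilon},\qquad\tilde f_n=\frac{2nb(\omega_n+s)}{\omega_n^2-\varepsilon}.$$

Both are largest at $n=3$, because $n/\omega_n$, $1/\omega_n$ and $\omega_n^2/(\omega_n^2-\varepsilon)$ all decrease with $n$. With $2\tilde f_3|\rho\theta|\le|\rho|^2+\tilde f_3^2|v|^2$ we obtain

$$v^*Nv\le\nu\big(|\rho|^2+\eta_+|v|^2\big),\qquad\eta_+=\frac{2\omega s+s^2+9b^2}{\gamma}+\frac{36b^2(\omega+s)^2}{\gamma^2}.\tag{9}$$

*Lower bound.* For $\kappa^2>1+\sqrt\varepsilon$ the function $g$ is positive, increasing and convex. It is also log-concave there, as is each of its factors $\kappa^2-1\mp\sqrt\varepsilon$.

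Let $\xi_n=1-g(nq-k)/g(nq)$, which lies in $[0,1)$. A nonzero $p$ only increases $t_{\pm n}$, so convexity gives $t_{\pm n}\ge1\pm\xi_n$. Log-concavity gives $\xi_n\le\xi_3\equiv\xi$.

On the left of (7) we may therefore use the weights $1-(1\pm\xi_n)^{-1}$. They satisfy $|\bar f_n|\le\xi^2/(1-\xi^2)$ and $|\tilde f_n|\le\xi/(1-\xi^2)$. With $2\xi|\rho\theta|\le(1-\xi^2)|\rho|^2+\xi^2|v|^2$, Eq. (8) yields

$$v^*Nv\ge-\nu\big(|\rho|^2+\eta_-|v|^2\big),\qquad\eta_-=\frac{2\xi^2}{1-\xi^2},\qquad\xi=1-\frac{g(3q-k)}{\gamma}.\tag{10}$$

The lower eigenvalue of $M(\varrho)$ for $\varrho>0$ is

$$\Lambda(\varrho)=a+\varrho-\sqrt{\varrho^2+4m^2b^2}.\tag{11}$$

Since $v^*Jv=2|\rho|^2$, Eqs. (6), (9) and (10) combine to the following statement.

**Result 1.** *Under (2), for all $0\le k\le q$ and all $p$,*

$$M(r-\nu)-\nu\eta_-\;\le\;S(k,p)\;\le\;M(r+\nu)+\nu\eta_+ .\tag{12}$$

*The perturbations with wavevector $(k,p)$ of the exact stripe all decay if $\Lambda(r-\nu)>\nu\eta_-$. One of them grows if $\Lambda(r+\nu)<-\nu\eta_+$.*

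At $\varepsilon=0.4$ and $q\approx1$ one has $\nu\approx0.004$, about one percent of $r$. For long waves, $\eta_-=O(k^2)$ and $\eta_+=O(k^2+p^2)$. The finite-size Eckhaus and zigzag formulas of Ref. [6] are the equation $\Lambda(r)=0$ on the two axes $p=0$ and $k=0$.

### C. Modes admitted by the boundaries

The transverse wavenumber $p$ is a multiple of $p_1=2\pi/L_y$ for periodic sides and of $p_1=\pi/L_y$ for BCI sides. Only finitely many values matter, because $H(k,p)>0$ for $p^2>1+\sqrt\varepsilon$. For periodic ends, $k$ is a multiple of $2\pi/L_x$.

For pinned ends we extend $v$ to period $2L_x$ by even (BCI) or odd (BCII) reflection. Then $k$ is a multiple of $\pi/L_x$, and the reflection exchanges $k$ and $-k$. There are three cases.

- Each $0<k<q$ contributes one full copy of $H(k,p)$.
- At $k=q$, odd functions have no $x$-independent component, so $H\ge g(2q)>0$ on them. This value of $k$ can thus be dropped for BCII and kept in full for BCI.
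- At $k=0$, only perturbations with the symmetry of $U$ remain, so $\theta=0$. In Result 1, $\Lambda(\varrho)$ is then replaced by $a+2\varrho$.

The last case explains the disagreement between Refs. [6] and [7]. The zigzag growth rate $-a=p^2(2\delta-p^2)$ belongs to the phase mode, which is shifted against the stripe by a quarter wavelength and violates pinned end conditions. The in-phase perturbation used in Ref. [6] satisfies these conditions. However, it is the amplitude mode, whose two-mode growth rate is $-a-2r$.

## IV. The stable band in rectangles

### A. The lower band edge

In this subsection $\varepsilon\le1/2$ and $q\ge0.9$. Then

$$\delta\le0.19,\qquad\omega\ge6.29,\qquad\gamma\ge39.06,\qquad\nu\le r^2/24\le r/48 .$$

Convexity of $g$ gives $\xi\le g'(3q)k/\gamma=6\omega b/\gamma\le b$. The ratio $g(2q)/g(3q)$ increases with $q$, as the factorization of $g$ shows, and it decreases with $\varepsilon$. It therefore exceeds $0.11$, so $\xi\le0.89$ and $\eta_-\le8$ for all $k$.

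Let $\mu$ be the lower eigenvalue of $S$, and put $\varrho=r-\nu$.

*Stability.* Assume $\delta^2\le2r/5$, and consider first $2b^2\ge\varrho$. The inequality $\sqrt X\le b^2+X/(4b^2)$ gives

$$\Lambda(\varrho)\ge\varrho-\varrho^2/(4b^2)-\delta^2 .$$

If $b^2\le1/2$, then $\eta_-\le2$ and $\mu\ge r/2-5\nu/2-2r/5>0$. If $b^2>1/2$, then $\mu\ge r-9\nu-r/4-2r/5>0$. All these modes are stable.

Now let $\tau=2b^2/\varrho<1$. Then $b^2<1/4$, so $\eta_-\le8b^2/3$ and $\nu\eta_-\le r^2b^2/9$. Also $\Lambda(\varrho)\ge a-\tau m^2$. Inserting $m^2=a-b^2+\delta^2$ and using $2/\varrho\le2.05/r$, we find

$$\mu\ge(1-\tau)(a-\chi b^2)+\tau(1-\chi)b^2,\qquad\chi=\frac{2.05\,\delta^2}{r}+\frac{r^2}{9}<0.85 .\tag{13}$$

Such a mode is therefore stable if

$$a-\chi b^2=s^2-2s\delta+(1-\chi)b^2>0 .\tag{14}$$

At fixed $p$, the derivative of this expression with respect to $k^2$ is

$$2s-2\delta+4q^2(1-\chi)\ge-0.38+0.48>0 .$$

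Hence only the smallest $k$ needs to be tested. For pinned ends the modes with $k=0$ are stable, since $a+2\varrho\ge2\varrho-\delta^2>0$, so the relevant value is $k=\pi/L_x$. For periodic ends it is $k=0$. In that case the expression (14) vanishes at $k=p=0$ and is positive for $p=0$, $k>0$.

*Instability.* For $s\le0.38$, Eq. (9) gives $\eta_+\le s/3+4b^2/3$. Since $\Lambda\le a$,

$$\mu\le s^2-2s\Big(\delta-\frac{r^2}{144}\Big)+\Big(1+\frac{r^2}{18}\Big)b^2 .\tag{15}$$

The right side can be negative only if $s<2\delta\le0.38$ and $b<\delta$. The restriction on $s$ is then met automatically, and $k<q$.

Both criteria can be expressed through one function. Set $k_*=0$ for periodic ends and $k_*=\pi/L_x$ for pinned ends, and define

$$Z(C)=\min_p\frac{(k_*^2+p^2)^2+4Cq^2k_*^2}{2(k_*^2+p^2)} .\tag{16}$$

The minimum runs over the multiples $p$ of $p_1$ with $k_*^2+p^2>0$.

**Result 2.** *Let $\varepsilon\le1/2$, $q\ge0.9$ and $r>0$. In every rectangle of Sec. II B, the exact stripe is*

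$$\text{stable if}\quad1-q^2<Z(1-\chi)\quad\text{and}\quad\delta^2\le2r/5,$$

$$\text{unstable if}\quad1-q^2>Z\Big(1+\frac{r^2}{18}\Big)+\frac{r^2}{144}.$$

In particular, all stripes with $0\le q^2-1\le\sqrt{2\varepsilon/7}$ are stable in every such rectangle. For these stripes (14) holds for all $(k,p)\neq(0,0)$, so they are also spectrally stable in the plane.

### B. Dependence on length and width

For periodic ends, $Z=p_1^2/2$. The zigzag formula of Ref. [6] is then correct up to an error $r^2/144$ in $q^2$, which is at most about $10^{-3}$ at $\varepsilon=0.4$. An error of this order is unavoidable, because the zigzag line in the plane lies at $\delta\simeq\varepsilon^2/512$ for small $\varepsilon$ [8].

For pinned ends, the inequality of arithmetic and geometric means gives $Z(C)\ge\sqrt C\,2\pi q/L_x$. For $C\ge1$ this value is approached as $L_y\to\infty$. In the range of Result 2 the stripe is therefore

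$$\text{stable at every width if}\quad\delta<\sqrt{1-\chi}\;\frac{2\pi q}{L_x},$$

$$\text{unstable at all large widths if}\quad\delta>\sqrt{1+\frac{r^2}{18}}\;\frac{2\pi q}{L_x}+\frac{r^2}{144}.\tag{17}$$

In wide systems the lower edge thus lies near $q=1-\pi/L_x$, and it is controlled by the length. This is the onset of the mixed mode of Ref. [7].

The approach to this limit is oscillatory. For BCI sides and $k_*\ll p$,

$$Z(1)\simeq\frac{2\pi q}{L_x}\min_{l\ge1}\frac12\Big(\frac{l^2}{\Gamma}+\frac{\Gamma}{l^2}\Big),\qquad\Gamma=\frac{2qL_y^2}{\pi L_x}.$$

The zigzag formula is recovered only for $\Gamma\ll1$. The band is narrowest at $\Gamma=l^2$, where $l$ half-waves of the optimal undulation fit across the system. It has local maxima at $\Gamma=l(l+1)$, and at the first of them $Z$ exceeds its minimum by 25%. The same balance between bending and compression selects the wavelength of Helfrich-Hurault undulations in layered liquid crystals [12].

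### C. Short systems

In a short system the Eckhaus boundary meets the neutral curve, and the one-dimensional band fills the whole existence range [6]. In two dimensions the classical cross-roll mode [1,2] prevents this.

The test function $v=\cos py$ is admissible for PBC and BCI ends of any length. Its Rayleigh quotient is $(1-p^2)^2-\varepsilon+3\langle U^2\rangle$. By (3) and (4),

$$3\langle U^2\rangle\le6A^2(1+A^4/\gamma^2)\le2.1\,r .$$

**Result 3.** *Under (2), for PBC or BCI ends and any length, the stripe is unstable if some admissible $p$ satisfies*

$$(1-p^2)^2+1.1\,\varepsilon<2.1\,\delta^2 .\tag{18}$$

The value $p=1$ is already admissible for BCI sides at $L_y=\lambda_0/2$. Stable stripes then require $|\delta|<0.73\sqrt\varepsilon$, whereas stripes exist for $|\delta|<\sqrt\varepsilon$. The Appendix describes how oblique rolls connect the Eckhaus and cross-roll limits.

## V. Examples

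All numbers in this section are direct evaluations of the formulas above.

*Narrowing can destabilize.* Take $\varepsilon=0.4$, $q=0.95$, $L_x=10\lambda_0$ and BCI on all four walls. Then $\delta=0.0975$, $k_*=0.05$ and $\chi\approx0.067$. Result 2 gives:

| $L_y/\lambda_0$ | Zigzag threshold $p_1^2/2$ of Ref. [6] | Bound from Result 2 | Exact stripe |
|---|---|---|---|
| 2.5 | 0.020 | $Z(1-\chi)>0.107$ | stable |
| 1.6 | 0.049 | $Z(1+r^2/18)+r^2/144<0.0966$ | unstable |
| 1.0 | 0.125 | $Z(1-\chi)>0.142$ | stable |

In the first row the stripe is stable at almost five times the predicted zigzag threshold. As the system is narrowed, it loses stability and then regains it.

*Published simulations.* Reference [7] reports that at $\varepsilon=0.5$ and $q=0.98$, with twenty wavelengths in the system, stripes are unstable for periodic ends and stable for no-flux ends. Here $\delta=0.0396$. For periodic ends $p_1=0.05$, and Result 2 gives instability for $\delta>0.003$. For no-flux ends, the stability bound in (17) exceeds $0.047$. Both observations are thereby proved. The simulations of Ref. [6] start from $q=0.9$ and $q=0.975$ at $L_x=40\lambda_0$. These values lie beyond both the zigzag line and the edge (17), so they cannot distinguish between the two.

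*Instability inside the Eckhaus and zigzag boundaries.* Take $q^2=1.2$, periodic ends with two wavelengths, and BCI sides with $L_y=\lambda_0/2$. For $0.04<\varepsilon<0.076$, all $g_n$ are positive at $p=0$ and $k=q/2,\,q$, so there is no Eckhaus instability. There is no zigzag instability either, because $a>0$ at $k=0$, $p>0$. Nevertheless the stripe is unstable by (18).

## VI. Summary and conclusions

We have enclosed the stability problem of the exact SH stripes between two explicit $2\times2$ matrices. The enclosure holds at finite amplitude, for all perturbations, and uniformly in the size of the rectangle. It proves the zigzag formula of Ref. [6] for periodic ends and replaces it by Eq. (16) for pinned ends. It also shows that the band is not monotonic in the system size, and that the Eckhaus and zigzag modes alone do not determine it.

The bounds leave a thin layer around each stability boundary undecided. The closed form in Result 2 is sharpest for $\delta^2\ll r$, and Result 1 should be used otherwise.

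Amplitude-suppressing side walls are not covered, because the stripes then depend on $y$. Their zigzag boundary need not lie between those for BCI and PBC sides, as it does in the simulations of Ref. [6]. For BCII sides and periodic ends, stripes bifurcate as $\cos qx\sin py$ with $p=\pi/L_y$. At the bifurcation, the mode $\sin qx\sin2py$ has the decay rate

$$(\delta-4p^2)^2-(\delta-p^2)^2=3p^2(5p^2-2\delta).$$

At onset the zigzag boundary is therefore $\delta=5p^2/2$, beyond both $p^2/2$ (BCI) and $2p^2$ (PBC). Following it to finite amplitude remains open.

## Appendix: Newell-Whitehead-Segel limit and the upper band edge

Let $\varepsilon\to0$ with $\delta$, $b$ and $p^2$ of order $\sqrt\varepsilon$. The corrections in (12) are then $O(\varepsilon^2)$, while $\Lambda=O(\varepsilon)$. To leading order $m=p^2-\delta$, and $-\Lambda(r)$ is the growth rate of the Newell-Whitehead-Segel equation [3]. The formulas of this appendix hold to that order.

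Consider $q>1$ in a wide system, so that $m$ takes all values $m\ge|\delta|$. The function $\Lambda(r)$ increases with $r$ and is convex in $m^2$. Its stationary point is $m^2=b^2-r^2/(4b^2)$, where it equals $r-r^2/(4b^2)-\delta^2$. The minimum over $m\ge|\delta|$ is attained there if this point is in range, and at $m=|\delta|$ otherwise. Setting the minimum to zero gives stability for $r>r_c$, with

$$r_c=\begin{cases}2\delta^2-b^2/2, & b^2\le4\delta^2/3\quad(\text{Eckhaus mode, }p=0),\\[2pt] 2b^2-2b\sqrt{b^2-\delta^2}, & b^2\ge4\delta^2/3\quad(\text{oblique mode, }p\ne0).\end{cases}$$

Both branches decrease with $b$, so the smallest nonzero $k$ decides. As the system is shortened, the relative half-width $|\delta|/\sqrt\varepsilon$ at the upper edge grows from $1/\sqrt3$ to $\sqrt{3/7}$ along the Eckhaus branch. Oblique rolls then take over, and the ratio saturates at $1/\sqrt2$. In one dimension it would reach $1$.
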